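\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\K}{K\"{a}hler}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[K\"ahler--Ricci solitons in complex space forms]{A short proof that K\"ahler--Ricci solitons in definite or indefinite complex space forms are Einstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be the metric of a \K--Ricci soliton. Loi and Mossa proved that if $g$ is induced by a holomorphic immersion into a finite dimensional, definite or indefinite, complex space form of holomorphic sectional curvature $2c$, then $g$ is Einstein and its Einstein constant is a rational multiple of $c$. We give a short, self-contained proof. By taking a determinant and a trace we turn the soliton equation into an identity between rational functions of one variable. Both conclusions then follow from the fact that a derivative has no residues.
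\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a complex manifold. A \K\ metric $g$ and the real part $X$ of a holomorphic vector field on $M$ form a \emph{\K--Ricci soliton} (KRS) if
\begin{equation}\label{krs}
\Ric_g=\lambda g+L_Xg
\end{equation}
for a real constant $\lambda$, where $L_X$ is the Lie derivative. The case $X=0$ is that of \K--Einstein (KE) metrics. Solitons which are not Einstein exist even on compact manifolds, for instance on many toric Fano manifolds \cite{WZ}.

Bedulli and Gori \cite{BG} showed that a KRS induced by the Fubini--Study metric on a complete intersection must be KE. Loi and Mossa then removed every global hypothesis and allowed any finite dimensional ambient space form. The purpose of this note is to give a simpler proof of their result.

\begin{theor}[Loi--Mossa {\cite[Theorem 1.1]{LM1}}]\label{main}
Let $(S,g_c)$ be a finite dimensional, definite or indefinite, complex space form of holomorphic sectional curvature $2c$. Suppose that $(g,X)$ is a KRS on $M$ and that $g=\varphi^*g_c$ for a holomorphic immersion $\varphi:M\to S$. Then $g$ is KE, with Einstein constant in $\Q\,c$.
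\end{theor}

The statement is local: $M$ need not be compact or complete, and $\varphi$ need not be injective. It fails for infinite dimensional $S$, by examples of Loi, Salis and Zuddas \cite{LSZ}. Taking $X=0$ gives the following corollary, also from \cite{LM1}, which for complex projective space is due to Hulin \cite{Hu}.

\begin{cor}
A KE metric induced by a holomorphic immersion into $(S,g_c)$ has its Einstein constant in $\Q\,c$.
\end{cor}

The proof in \cite{LM1} follows a method of Huang and Yuan \cite{HY}. One expresses the components of $\varphi$ as Nash algebraic functions of auxiliary variables, shows that the soliton equation survives when these variables are made independent, and applies a transcendence lemma for Nash functions from \cite{HY}. The equation is first prepared using Calabi's diastasis, Bochner's coordinates and a lemma of Umehara. The rationality of the Einstein constant is deduced from a separate theorem of Cheng, Di Scala and Yuan \cite{CDY}. The later extension to homogeneous bounded domains \cite{LM2} uses the same Nash function method. In recent work on related identities for holomorphic isometries, Yuan and Zhang \cite{YZ} and Xiao \cite{Xi} lift the identity to an algebraic variety and take residues there.

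The proof given here needs none of these tools. It uses a transcendence basis, Jacobi's formula for the derivative of a determinant, and partial fractions, and it obtains both assertions of Theorem \ref{main} from one identity.

Several ingredients are borrowed. The potential form of \eqref{krs} and the use of Umehara's algebra \cite{Um} are as in \cite{LM1}. The idea of treating $\bar z$ as an independent variable and choosing a transcendence basis for the holomorphic functions involved comes from \cite{HY}. Taking norms and traces in a relation between logarithmic derivatives, and then comparing poles, is a classical device in the proof of Liouville's theorem on elementary integrals \cite{Ro}; see also \cite{Ax}. What we add is that this device can be applied directly to power series in $\bar z$, taking as the independent variable the very Taylor coefficient which is to be proved constant.

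Section \ref{secalg} proves the algebraic statement, Theorem \ref{key}, on which everything rests. Theorem \ref{main} is deduced from it in Section \ref{secproof}.

\section{Umehara's algebra and rational functions}\label{secalg}

Fix $p\in M$. The finite sums $\sum_j a_j\bar b_j$, with $a_j,b_j$ germs of holomorphic functions at $p$, form the complexification of Umehara's algebra \cite{Um}. Let $\A_p$ be the ring of germs $P/Q$, where $P$ and $Q$ are such sums and $Q(p)\neq0$. It contains the holomorphic and the antiholomorphic germs. By the quotient rule, it is closed under $\partial/\partial z_a$ and $\partial/\partial\bar z_a$ in any holomorphic coordinates.

\begin{theor}\label{key}
Let $F,H,R\in\A_p$ with $F(p)H(p)\neq0$, and let $\mu\in\R$. Suppose that near $p$
\begin{equation}\label{hyp}
\ddb R=\ddb\log H+\mu\,\ddb\log F.
\end{equation}
Then:
\begin{itemize}
\item[(i)] $\ddb R=0$ at $p$;
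\item[(ii)] if $\ddb\log F\neq0$ at $p$, then $\mu\in\Q$.
\end{itemize}
\end{theor}

\begin{remark}
Part (i) takes the place of \cite[Theorem 2.1]{LM1}, and part (ii) that of \cite[Theorem 2.1(iii)]{CDY}. Neither of those results is used below.
\end{remark}

We shall reduce the theorem to the following familiar fact.

\begin{lem}\label{res}
Let $L$ be a field of characteristic zero and $\mu\in L$. Let $f,h,r\in L(u)$ be rational functions of one variable, with $fh\neq0$ and
$$r'=\frac{h'}{h}+\mu\frac{f'}{f}.$$
Then $r'=0$. If $f'\neq0$, then $\mu\in\Q$.
\end{lem}

\begin{proof}
Factoring $f$ and $h$ over an algebraic closure of $L$ gives
$$r'=\sum_\alpha\frac{\ord_\alpha h+\mu\ord_\alpha f}{u-\alpha}.$$
The derivative of a rational function has no residues, so every numerator vanishes and $r'=0$. If $f'\neq0$, then $f$ has a zero or a pole $\alpha$, and $\mu=-\ord_\alpha h/\ord_\alpha f$.
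\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
\emph{Step 1: normalization.}
A $(1,1)$-form vanishes at $p$ if and only if its restriction to every holomorphic disc through $p$ does. We may therefore assume that $M$ is a disc in $\C$ and $p=0$. We regard germs as power series in $z$ and $w=\bar z$.

Divide $F$ by $F(z,0)$ and $H$ by $H(z,0)$. By \eqref{hyp}, the germ $R-\log H-\mu\log F$ has the form $a(z)+b(w)$; subtract it from $R$. These changes keep $F,H,R$ in $\A_0$ and do not affect any of the three forms in \eqref{hyp}. We now have
\begin{equation}\label{norm}
R=\log H+\mu\log F,
\end{equation}
where
$$F=1+F_1(z)w+O(w^2),\qquad H=1+O(w),\qquad R=R_1(z)w+O(w^2).$$
At the origin, $\partial_z\partial_wR=\partial_zR_1$ and $\partial_z\partial_w\log F=\partial_zF_1$. So it suffices to show that $R_1$ is constant, and that $\mu\in\Q$ if $F_1$ is not constant.

\smallskip
\emph{Step 2: determinant and trace.}
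Write $F,H,R$ as quotients of finite sums $\sum_ja_j(z)b_j(w)$, with denominators not vanishing at the origin. Let $K$ be the field of meromorphic germs in $z$ generated over $\C$ by the finitely many $a_j$ which occur. The denominators are units of $K[[w]]$, so $F,H,R\in K[[w]]$.

Let $u$ be any nonconstant element of $K$. It is transcendental over $\C$, so it belongs to a transcendence basis $u,t_1,\dots,t_l$ of $K$ over $\C$. Put $k=\C(t_1,\dots,t_l)$. Since $K$ is finitely generated, it has finite dimension $m\geq1$ over $k(u)$. Fix a basis, and for $a\in K$ let $[a]$ be the $m\times m$ matrix over $k(u)$ of multiplication by $a$. Applied to each coefficient, $a\mapsto[a]$ extends to a $\C$-algebra homomorphism from $K[[w]]$ to the matrices over $k(u)[[w]]$, which commutes with $\partial_w$. Set
$$f=\det[F],\qquad h=\det[H],\qquad r=\tr[R].$$
These are elements of $k(u)[[w]]$, and
\begin{equation}\label{first}
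f=1+\tr[F_1]\,w+O(w^2),\qquad h=1+O(w),\qquad r=\tr[R_1]\,w+O(w^2).
\end{equation}
By \eqref{norm}, $\partial_wR=H^{-1}\partial_wH+\mu F^{-1}\partial_wF$. Take traces and use Jacobi's formula $\tr(A^{-1}\partial_wA)=\partial_w(\det A)/\det A$. This gives $\partial_wr=\partial_wh/h+\mu\,\partial_wf/f$. In view of the constant terms in \eqref{first},
\begin{equation}\label{traced}
r=\log h+\mu\log f\qquad\text{in }k(u)[[w]].
\end{equation}

\smallskip
\emph{Step 3: $f,h,r$ are rational functions of $u$.}
Let $L=k((w))$ be the field of formal Laurent series over $k$, and consider the subfield $L(u)$ of $k(u)((w))$. The element $u$ is transcendental over $L$, as one sees by looking at each power of $w$ in a polynomial relation. For a finite sum $P=\sum_ja_j(z)b_j(w)$ with $a_j\in K$, the matrix
$$[P]=\sum_j[a_j]\,b_j(w)$$
has entries in $L(u)$. By Cramer's rule, so does $[P/Q]=[P][Q]^{-1}$ for each of our three quotients. Hence $f,h,r\in L(u)$.

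Let a prime denote $\partial/\partial u$, acting on each coefficient of a series in $k(u)((w))$. This derivation kills $L$ and sends $u$ to $1$, so on $L(u)$ it is the usual derivative. Applying it to \eqref{traced} gives $r'=h'/h+\mu f'/f$. By Lemma \ref{res},
\begin{equation}\label{concl}
r'=0,\qquad\text{and}\qquad \mu\in\Q\ \text{ if }\ f'\neq0.
\end{equation}

\smallskip
\emph{Step 4: the choice of $u$.}
Note that $\tr[u]=mu$. If $R_1$ were not constant, we could take $u=R_1$. Then \eqref{first} would give $r'=mw+O(w^2)\neq0$, contradicting \eqref{concl}. If $F_1$ is not constant, take $u=F_1$. Then \eqref{first} gives $f'=mw+O(w^2)\neq0$, so $\mu\in\Q$ by \eqref{concl}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

We recall the standard local models of complex space forms (see \cite{BR} for the indefinite case). Each point of $S$ is the centre of holomorphic coordinates $\zeta_1,\dots,\zeta_N$ in which the \K\ form of $g_c$ is
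$$\frac i2\,\ddb q\quad\text{if }c=0,\qquad\qquad \frac ic\,\ddb\log\Big(1+\frac{c}{|c|}\,q\Big)\quad\text{if }c\neq0,$$
where $q=\sum_{j=1}^N\epsilon_j|\zeta_j|^2$ and $\epsilon_j=\pm1$.

Fix $p\in M$, take such coordinates centred at $\varphi(p)$, and choose any holomorphic coordinates $z_1,\dots,z_n$ near $p$. The \K\ form of $g$ is $\omega=\frac i2\ddb\Phi$, where
$$\Phi=q\circ\varphi\quad\text{if }c=0,\qquad\qquad \Phi=\frac2c\log F,\quad F=1+\frac{c}{|c|}\,q\circ\varphi\quad\text{if }c\neq0.$$

\begin{prop}\label{member}
The germs $X\Phi$ and $H=\det\big[\partial^2\Phi/\partial z_a\partial\bar z_b\big]$ belong to $\A_p$. So does $\Phi$ when $c=0$, and so does $F$ when $c\neq0$.
\end{prop}

\begin{proof}
The last assertion holds because $q\circ\varphi=\sum_j\epsilon_j|\zeta_j\circ\varphi|^2$. For $c\neq0$ we have $d\Phi=\frac2c\,dF/F$ and $F(p)=1$. So in both cases the first derivatives of $\Phi$ lie in $\A_p$, and hence so do the second ones. It remains to note that $\A_p$ is a ring containing the coefficients of $X$, which are holomorphic or antiholomorphic.
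\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $H(p)\neq0$, and the Ricci form of $g$ is $\rho=-i\ddb\log H$. The flow of $X$ preserves the complex structure. Hence $L_X\omega=\frac i2\ddb(X\Phi)$, and \eqref{krs} is equivalent to $\rho=\lambda\omega+L_X\omega$, that is,
\begin{equation}\label{pot}
\ddb\log H=-\tfrac12\,\ddb(\lambda\Phi+X\Phi).
\end{equation}
By Proposition \ref{member}, all the germs to which we now apply Theorem \ref{key} belong to $\A_p$.

If $c=0$, then \eqref{pot} is \eqref{hyp} with $R=-\frac12(\lambda\Phi+X\Phi)$, $F=1$ and $\mu=0$. By (i), $\rho=-i\ddb R$ vanishes at $p$. Since $p$ is arbitrary, $g$ is Ricci flat.

If $c\neq0$, then \eqref{pot} is \eqref{hyp} with $R=-\frac12X\Phi$ and $\mu=\lambda/c$. By (i), $L_X\omega=-i\ddb R$ vanishes at $p$. Since $p$ is arbitrary, $\Ric_g=\lambda g$. Finally $i\ddb\log F=c\,\omega\neq0$ at $p$, so (ii) gives $\lambda/c\in\Q$.
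\end{proof}

\end{document}
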